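\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bu}{\bar u}
\newcommand{\bq}{\bar q}
\newcommand{\bp}{\bar\psi}
\allowdisplaybreaks

\title{On Downstream Convergence to the Pohlhausen Profile\\ in Free and Mixed Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the steady boundary layer on a heated vertical plate at Prandtl number one, in a fluid at rest or in an upward stream. We show that inflow data of any size generate a global solution, and that every solution converges as $x\to\infty$ to the self-similar Pohlhausen profile, together with its skin friction and wall heat flux. This proves the law $\mathrm{Nu}\sim \mathrm{Gr}^{1/4}$, with its constant, for flows which are not self-similar. We also show that the profile is unique. The main ingredient is an entropy which compares stream functions and velocities at equal temperature. Its dissipation is an explicit sum of nonnegative terms, however far the solution is from the profile.
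\end{abstract}

\section{Introduction}

The steady boundary layer equations for convection along a hot vertical plate, at Prandtl number one, read
\begin{equation}\label{sys}
uu_x+vu_y-u_{yy}=\theta,\qquad u\theta_x+v\theta_y-\theta_{yy}=0,\qquad u_x+v_y=0 .
\end{equation}
Here $x>x_0>0$ is the height, $y>0$ is the distance to the plate, and $\theta$ is the excess temperature. We impose
\begin{equation}\label{BC}
[u,\theta]|_{x=x_0}=[u_0,\theta_0],\qquad [u,v,\theta]|_{y=0}=[0,0,1],\qquad [u,\theta]|_{y\uparrow\infty}=[u_E,0],
\end{equation}
with a constant $u_E\ge0$. The case $u_E=0$ is free convection, and the case $u_E>0$ is aiding mixed convection. The data $u_0,\theta_0\in C^1([0,\infty))$ are assumed to take the boundary values in \eqref{BC} and to satisfy
\begin{equation}\label{data}
\begin{aligned}
&u_0>0\text{ for }y>0,\qquad u_0'(0)>0,\qquad u_0'\in L^\infty,\\
&0\le\theta_0\le1,\qquad \int_0^\infty(|\theta_0'|+y\theta_0)\ud y<\infty .
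\end{aligned}
\end{equation}

By a \emph{solution} we mean a classical solution of \eqref{sys}, \eqref{BC} with $u>0$ for $y>0$ and the following properties. The functions $u,\theta$ are continuous on $\{x\ge x_0,\ y\ge0\}$, and their limits as $y\to\infty$ are locally uniform in $x\ge x_0$. The functions $v,u_y,\theta_y$ are continuous up to the wall for $x>x_0$. Finally, no heat escapes at $y=\infty$:
\begin{equation}\label{heat}
\int_0^\infty u\theta(x,y)\ud y=\int_0^\infty u_0\theta_0\ud y-\int_{x_0}^x\theta_y(x',0)\ud x'<\infty .
\end{equation}
This is automatic if $v\theta-\theta_y\to0$ as $y\to\infty$, locally uniformly in $x\ge x_0$.

For $u_E=0$ there is the self-similar solution of Schmidt, Beckmann and Pohlhausen \cite{SB},
\begin{equation}\label{P}
[u_P,\theta_P]=[x^{1/2}U(\eta),\,T(\eta)],\qquad \eta=y/x^{1/4},
\end{equation}
where $U>0$ for $\eta>0$ and
\begin{equation}\label{ODE}
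\begin{aligned}
&U''+FU'-\tfrac12U^2+T=0,\qquad T''+FT'=0,\qquad F=\tfrac34\int_0^\eta U,\\
&U(0)=0,\qquad T(0)=1,\qquad U(\infty)=T(\infty)=0 .
\end{aligned}
\end{equation}
We write $Q=-T'$. Numerically, $Q(0)\approx0.401$ \cite{Ostrach}. The profile \eqref{P} is the starting point of the downstream expansions for free convection \cite{Hieber} and for mixed convection \cite{Merkin}. These expansions are formal, and they presuppose that the flow approaches \eqref{P}. In the absence of buoyancy, the corresponding statement is classical.

\begin{theorem}[\cite{Serrin}]
Remove the term $\theta$ from the first equation of \eqref{sys}, and let $u_E>0$. Then every positive solution $u$ with $u_0'$ continuous approaches the Blasius profile as $x\to\infty$, uniformly in $y$.
\end{theorem}

Our aim is to prove the counterpart of this theorem for \eqref{sys}. Set
\[
\psi=\int_0^yu\ud y',\qquad \xi=\frac{\psi}{x^{3/4}},\qquad M^2=\sup_y\,(u_0^2-2x_0\theta_0)\ge u_E^2,\quad M\ge0 .
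\]

\begin{theorem}\label{thm.exist}
For every $u_E\ge0$ and all data satisfying \eqref{data}, the problem \eqref{sys}, \eqref{BC} has a solution for all $x\ge x_0$.
\end{theorem}

\begin{theorem}\label{thm.main}
Let $u_E\ge0$, assume \eqref{data}, and let $[u,v,\theta]$ be any solution. As $x\to\infty$,
\begin{gather}
\|x^{-1/2}u-U(\eta)\|_{L^\infty_y}+\|\theta-T(\eta)\|_{L^\infty_y}\to0,\label{main.1}\\
x^{-1/4}u_y(x,0)\to U'(0),\qquad -x^{1/4}\theta_y(x,0)\to Q(0).\label{main.2}
\end{gather}
Moreover, if each of the two flows is written as a function of its own stream function and extended by zero, then
\begin{equation}\label{main.3}
\|\theta-\theta_P\|_{L^1_\xi}+\sup_{|I|=1}\Big\|\frac{u^2-u_P^2}{x}\Big\|_{L^1_\xi(I)}\le C\,\frac{(1+Mx)^{1/2}}{x^{3/4}},
\end{equation}
where $I$ ranges over intervals. The total heat released by the plate satisfies
\begin{equation}\label{main.4}
\Big|-\int_{x_0}^x\theta_y(x',0)\ud x'-\tfrac43Q(0)x^{3/4}\Big|\le C(1+Mx)^{1/2}.
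\end{equation}
\end{theorem}

In our units $\mathrm{Nu}_x=-x\theta_y(x,0)$ and $\mathrm{Gr}_x=x^3$, so \eqref{main.2} says that $\mathrm{Nu}_x/\mathrm{Gr}_x^{1/4}\to Q(0)$. No smallness or monotonicity of the data is required. If $u_0^2\le C\theta_0$, a translation in $x$ gives $M=0$, and the error in \eqref{main.4} is bounded. The same argument shows that a layer which starts from rest at the leading edge must be self-similar.

\begin{corollary}\label{cor}
Let $u_E=0$, and let $[u,v,\theta]$ be a solution on $x\ge x_0$ for every $x_0>0$, with $0\le\theta\le1$ and $\int(|\theta_y|+y\theta)\ud y<\infty$ for each $x$. If $\sup_yu\to0$ and $\int\psi u\theta\ud y\to0$ as $x\downarrow0$, then $[u,\theta]=[u_P,\theta_P]$. In particular, \eqref{ODE} has exactly one solution with $U>0$.
\end{corollary}

\begin{remark}
Our proof uses that $u$ and $\theta$ have the same diffusivity, and we prove nothing for other Prandtl numbers. We do not claim uniqueness in Theorem \ref{thm.exist}; Theorem \ref{thm.main} applies to all solutions. Nor do we claim that \eqref{main.3} is optimal: translates of \eqref{P} converge at the rate $x^{-1}$.
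\end{remark}

Serrin's theorem was made quantitative by Iyer \cite{Iyer} for small perturbations, by Wang and Zhang \cite{WZ} for large data, and with the sharp rate by Jia, Lei and Yuan \cite{JLY}. Falkner--Skan and suction profiles are treated in \cite{IyerFS} and \cite{LW}. All of these works concern a scalar equation with a positive outer flow. On the solvability of thermal boundary layer problems see \cite{Kh,Fr}, and on the existence of similarity solutions see \cite{MS}. We are not aware of an earlier proof of downstream convergence for \eqref{sys}, at any Prandtl number, even for small perturbations of \eqref{P}.

\subsection{Notation and Principal Quantities}

We put $q=-\theta_y$, $w=u^2$, $V=\int|\theta_0'|\ud y$, and
\[
\cD=u\p_x+v\p_y,\qquad L=\cD-\p_{yy}.
\]
Thus $L\theta=0$, $Lu=\theta$ and $\cD\psi=0$. In the von Mises variables $(x,\psi)$, see \cite{OS}, a solution occupies the region $0<\psi<\Psi(x):=\psi(x,\infty)\le\infty$. There $L=u\cM$ with $\cM=\p_x-\p_\psi(u\p_\psi)$, and
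\begin{equation}\label{vM}
\cM\theta=0,\qquad \cM u=\frac\theta u,\qquad w_x-uw_{\psi\psi}=2\theta .
\end{equation}
We extend $u,\theta$ by zero to $\psi\ge\Psi(x)$. The extensions are continuous, and they tend to $[u_E,0]$ as $\psi\to\infty$, locally uniformly in $x$. They are smooth where $u>0$ and $x>x_0$. Since $y$ ranges over a half-line,
\begin{equation}\label{Y}
\int_0^{\Psi(x)}\frac{\ud\psi}{u}=\infty .
\end{equation}

We fix the solution of \eqref{ODE} constructed in Section \ref{sec.profile}. It satisfies $F(\infty)<\infty$, $U'(0)>0$, and
\begin{equation}\label{prof}
U^2\le2T,\qquad Q(0)T\le Q\le F(\infty)T,\qquad |U'|\le C(1+\eta)Q .
\end{equation}
As $T$ is strictly decreasing, we may use the temperature as a Crocco-type variable. For $\theta=T(\eta)$ define
\[
\bu(x,\theta)=x^{1/2}U(\eta),\qquad \bp(x,\theta)=\tfrac43x^{3/4}F(\eta),\qquad \bq(x,\theta)=x^{-1/4}Q(\eta).
\]
A prime on these functions denotes $\p_\theta$. From \eqref{ODE},
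\begin{equation}\label{crocco}
\bp'=-\frac{\bu}{\bq},\qquad \bq'=\bp_x,\qquad \bq\bq''=-\frac{3\bu}{4x},\qquad \bq^2\bu''=\frac{\bu^2}{2x}-\theta .
\end{equation}
We also set
\[
\bar N=\int_0^\theta\bp(x,t)\ud t=\tfrac43x\bq,\qquad \nu=\frac{2\theta}{\bq},\qquad \Omega=\bq'\Big(\frac{\bq}{\theta}-\bq'\Big).
\]
Then $\bar N_x=\bq$, and $\nu$ is comparable to $x^{1/4}$. Lemma \ref{Omega} shows that $\Omega\ge0$.

From now on these functions are evaluated at the temperature $\theta(x,y)$ of the unknown solution. Let
\[
e=\min\{(u-\bu)_+,M\},\qquad \delta=u-\bu-e,\qquad g=\frac\delta\nu,\qquad \Gamma=\frac{\delta^2}{2\nu},
\]
with $\Gamma=0$ where $\theta=0$. If $M=0$, then simply $\delta=u-\bu$. Our entropy is
\begin{equation}\label{J}
J(x)=\int_0^\infty\big(\psi\theta-\bar N+\Gamma\big)\,u\ud y+\frac12\int_0^1\bp(x,t)^2\ud t .
\end{equation}

We freely use the Krylov--Safonov estimates \cite{KS}, and the De Giorgi--Nash and Schauder theory \cite{LSU}, for uniformly parabolic equations.

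\subsection{Main Ideas}

Two difficulties separate \eqref{sys} from the Blasius problem. The buoyancy coupling removes the scalar comparison principle between solutions. Also, when $u_E=0$, the system \eqref{vM} degenerates on a free boundary $\psi=\Psi(x)$, as well as on the wall. We proceed in three steps.

\subsubsection*{\normalfont\textit{Step 1: Comparison at equal temperature}}

Suppose for the moment that $M=0$ and that $\theta$ decreases in $y$. Using $\theta$ as the variable of integration,
\[
J=\frac12\int_0^1(\psi-\bp)^2\ud\theta+\int_0^1\frac{u\bq}{4\theta q}(u-\bu)^2\ud\theta .
\]
The first term is half the squared Wasserstein distance between the two measures $-\ud\theta$ on the $\psi$-axis. This distance is a standard tool for scalar diffusions \cite{CT}. The second term is a relative kinetic energy in the sense of \cite{Daf}. Neither term has a signed derivative. The weight $\bq/4\theta$ is chosen so that their cross terms, including the one due to buoyancy, combine into a square.

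\subsubsection*{\normalfont\textit{Step 2: The sign of the dissipation}}

The remaining terms are controlled by a polynomial identity and by two inequalities, $u^2\le2x\theta$ and $\Omega\ge0$. The technique of closing a weighted von Mises estimate through a pointwise sign of the self-similar profile appears in \cite{Iyer}, with a different weight and a different signed quantity. We obtain that $J$ is nonincreasing when $M=0$, and grows at most linearly in general. Its natural size is $x^{3/2}$, so this gives convergence in an integral norm.

\subsubsection*{\normalfont\textit{Step 3: The two degenerate boundaries}}

At the wall we prove H\"older estimates for the quotients $w/\psi$ and $(1-\theta)/u$. These give \eqref{main.2} after rescaling. They also give the wall regularity in Theorem \ref{thm.exist}. For that theorem we must in addition show that the free boundary lies at $y=\infty$, which we do by an $L^k$ estimate on $u_\psi$ with $k\to\infty$.

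\section{Maximum Principle Estimates}\label{sec.max}

\begin{lemma}[Basic Bounds]\label{basic}
Every solution satisfies
\[
0\le\theta\le1,\qquad u^2\le2x\theta+M^2,\qquad \int_0^\infty|\theta_y|\ud y\le V .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from the maximum principle, since $L\theta=0$ and $L(u^2-2x\theta)=-2u_y^2$. For the third, fix $n$, $X$ and $\eps>0$, and maximize
\[
\sum_{j=0}^n|\theta(x,y_{j+1})-\theta(x,y_j)|-\eps(x-x_0)
\]
over $x_0\le x\le X$ and $0=y_0\le\dots\le y_{n+1}=\infty$. Suppose the maximum is attained at some $x>x_0$. Discard the interior points $y_j$ that do not affect the sum. The others are local maxima of $\theta(x,\cdot)$, entering with coefficient $2$, or local minima, entering with coefficient $-2$. At these points $u\theta_x=\theta_{yy}$. Hence the sum has nonpositive $x$-derivative, which contradicts maximality. So the maximum is at most $V$.
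\end{proof}

The next proof is a doubling of variables of Kruzhkov type, see \cite{AC}.

\begin{lemma}[Lipschitz Estimate]\label{lip}
There is $K$ such that $|w_\psi|\le Kx^{1/4}$ for all $x\ge x_0$.
\end{lemma}

\begin{proof}
The function $h(s)=s/(1+\sqrt s)$ is increasing, concave and unbounded, and
\[
-\sqrt h\,h''=\frac{3+\sqrt s}{4(1+\sqrt s)^{7/2}} .
\]
Put $W(x,r)=Kx\,h(r/x^{3/4})$. For $K$ large and $r>0$,
\begin{equation}\label{W}
W_x>0,\qquad W_x-\sqrt W\,W_{rr}\ge K\big(\tfrac14h-\sqrt h\,h''\big)>2 .
\end{equation}
We claim that
\[
w(x,\psi_1)-w(x,\psi_2)-W(x,|\psi_1-\psi_2|)\le0 .
\]
This implies the lemma, as $h(s)\le s$. It holds at $x_0$ for large $K$, because $w$ is bounded there and $w_\psi=2u_0'$. If it fails for some $x\le X$, the left side attains a positive maximum, with $x>x_0$ and $\psi_1\ne\psi_2$. At this maximum $w(x,\psi_1)>W$ and $w_{\psi\psi}(x,\psi_1)\le W_{rr}<0$. Therefore $w_x(x,\psi_1)\le\sqrt W\,W_{rr}+2$.

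If $\psi_2\ge\Psi(x)$, maximality gives $w(x,\psi)\ge c(\psi_2-\psi)$ on $(\psi_1,\psi_2)$, contrary to \eqref{Y}. So either $\psi_2=0$, or $0<\psi_2<\Psi(x)$ and $w_{\psi\psi}(x,\psi_2)\ge0$. In both cases $w_x(x,\psi_2)\ge0$. Thus $W_x\le\sqrt W\,W_{rr}+2$, contradicting \eqref{W}.
\end{proof}

\begin{lemma}[Far-Field Barrier]\label{far}
If $u\ge c>0$ on $[x_1,x_2]\times\{\psi=d\}$, then $\theta\le Ku/\sqrt{x-x_1}$ for $x_1<x\le x_2$ and $\psi\ge d$. Here $K=\max\{1,\sqrt{x_2-x_1}/c\}$.
\end{lemma}

\begin{proof}
Let $s=u/\sqrt{x-x_1}$. On each set $\{\theta\ge\eps,\ \psi\ge d,\ x_1\le x\le x_2\}$, which is compact, $u$ is bounded below. So a positive supremum of $\theta-Ks$ would be attained, with $x>x_1$ and $\psi>d$. There $s<\theta\le1$, and
\[
\cM(\theta-Ks)=-K\,\frac{\theta-s^2/2}{u\sqrt{x-x_1}}<0 .
\]
This is impossible at a maximum.
\end{proof}

\section{The Entropy Estimate}\label{sec.entropy}

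Put $u_*=u-e=\bu+\delta$. Either $u_*=u\le\bu$, or $u_*=\max\{\bu,u-M\}$. By Lemma \ref{basic} and \eqref{prof},
\begin{equation}\label{ustar}
0\le u_*,\ \bu\le\sqrt{2x\theta},\qquad\text{and so}\qquad |\delta|\le\sqrt{2x\theta}.
\end{equation}

\begin{lemma}[Entropy Production]\label{prod}
Almost everywhere in $\{\theta>0\}$,
\[
\Pi:=(u+\bu)q-u\bq-\frac{\bu q^2}{\bq}+L\Gamma\le-\nu g_y^2+M|q| .
\]
\end{lemma}

\begin{proof}
Let $b=q/\bq\in\mathbb R$. For any function $f(x,\theta)$ we have $Lf=uf_x-f''q^2$. By \eqref{crocco},
\[
\frac{\bq^2\nu''}{\nu}=-\bq\bq''-2\Omega=\frac{3\bu}{4x}-2\Omega .
\]
Also $\bu_x=\bu/2x$ and $\nu_x=\nu/4x$. Hence, where $\delta\ne0$,
\begin{gather*}
L\delta=\theta(1-b^2)+\frac{\bu(\bu b^2-u)}{2x},\qquad
\frac{L\nu}{\nu}=\frac{u-3\bu b^2}{4x}+2\Omega b^2,\\
L\Gamma=g\,L\delta-\tfrac12g^2L\nu-\nu g_y^2 .
\end{gather*}
The last formula also holds a.e.\ on $\{\delta=0\}$, where both sides vanish, since $\Gamma$ is a $C^{1,1}$ function of $u-\bu$ and $\nu$.

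Suppose first that $e=0$, so that $\delta=u-\bu$. Since $g=\bq\delta/2\theta$, the terms of $\Pi$ which contain neither $1/x$, $\Omega$ nor $g_y$ add up to
\[
\bq\Big[(u+\bu)b-u-\bu b^2+\tfrac12(u-\bu)(1-b^2)\Big]=-\frac{\bq}{2}(u+\bu)(b-1)^2 .
\]
The terms containing $1/x$ add up to $\bq/(16x\theta)$ times
\begin{multline*}
(u-\bu)\big[\bu b^2(\bu+3u)-u(3\bu+u)\big]\\
=4u\bu(u+\bu)(b-1)^2-\bu\big((u+\bu)b-2u\big)^2-u\big(2\bu b-u-\bu\big)^2,
\end{multline*}
as one checks by comparing the coefficients of $b^2$, $b$ and $1$. We arrive at
\begin{equation}\label{squares}
\begin{aligned}
-\Pi={}&\nu g_y^2+\nu g^2b^2\,\Omega+\frac{\bq}{2}\Big(1-\frac{u\bu}{2x\theta}\Big)(u+\bu)(b-1)^2\\
&+\frac{\bq}{16x\theta}\Big[\bu\big((u+\bu)b-2u\big)^2+u\big(2\bu b-u-\bu\big)^2\Big].
\end{aligned}
\end{equation}
Every term on the right is nonnegative, by \eqref{ustar} and $\Omega\ge0$.

In general, with $g$ and $g_y$ held fixed, our expression for $\Pi$ is affine in $u=u_*+e$. So $\Pi$ is given by \eqref{squares} with $u_*$ in place of $u$, plus the additional term
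\[
e\Big(q-\bq-\frac{g\bu}{2x}-\frac{\nu g^2}{8x}\Big).
\]
If $e>0$ then $g\ge0$, so this term is at most $M|q|$.
\end{proof}

\begin{proposition}[Entropy Estimate]\label{entropy}
For every solution, $J(x_0)<\infty$ and
\[
J(X)\le J(x_0)+MV(X-x_0)\qquad\text{for all }X>x_0 .
\]
\end{proposition}

\begin{proof}
On $[x_0,X]$ we have $|\bar N|+\Gamma\le C\theta$. So \eqref{data} gives $J(x_0)<\infty$. We cut off in $\theta$, which gives compact support in $y$. All identities below are first integrated over $x>x_0+\sigma$, $y>\sigma$, and then $\sigma\downarrow0$.

\textit{Step 1: The cold region.} Let $B_\eps=\{x_0<x<X,\ \eps\le\theta\le2\eps\}$. Choose a convex function $\beta$ with $\beta=0$ on $[0,\eps/2]$, $\beta'=1$ on $[3\eps,1]$, and $\beta''\ge c/\eps$ on $[\eps,2\eps]$. Integrating $L\beta(\theta)=-\beta''\theta_y^2$ gives
\[
\iint\beta''\theta_y^2\ud y\ud x=\int_{x_0}^Xq(x,0)\ud x-\Big[\int u\beta(\theta)\ud y\Big]_{x_0}^X .
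\]
By \eqref{heat}, the right side tends to zero with $\eps$. Together with Lemma \ref{basic} and dominated convergence, this yields
\begin{equation}\label{band}
\iint_{B_\eps}\big(\eps^{-1}\theta_y^2+|\theta_y|\big)\ud y\ud x\to0\qquad\text{as }\eps\to0 .
\end{equation}

\textit{Step 2: The local identity.} Fix $R$, and put $\varphi=\min\{\psi,R\}$ and $Z=\varphi\theta-\bar N+\Gamma$. Using $\cD\varphi=0$, $\bar N_x=\bq$ and $\bp'=-\bu/\bq$, we find
\[
\cD Z=\p_yG+\Pi-\bu q-1_{\psi>R}\,uq,\qquad G=(\varphi-\bp)\theta_y+\Gamma_y .
\]
At the wall $G=0$, because $\varphi=\bp=\delta=0$ there. Let $\zeta(\theta)$ be the square of a smooth cutoff which equals $0$ for $\theta\le\eps$ and $1$ for $\theta\ge2\eps$. Then
\begin{multline*}
\p_x(u\zeta Z)+\p_y\big(v\zeta Z-\zeta G-Z\zeta'\theta_y\big)\\
=\zeta\big(\Pi-\bu q-1_{\psi>R}\,uq\big)-\zeta'\theta_y(G+Z_y)-Z\zeta''\theta_y^2 .
\end{multline*}
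We have $\Gamma_y=\nu gg_y+\frac12\nu'\theta_yg^2$. Moreover $|g|\le C\sqrt\theta$ by \eqref{ustar}, and $|\nu'|\le\nu/\theta$ since $0\le\bq'\le\bq/\theta$. Thus on $B_\eps$,
\[
|Z|\le C\eps,\qquad |G|+|Z_y|\le C\big(|\theta_y|+\eps+\sqrt\eps\,|g_y|\big),
\]
with $C$ depending on $X$ and $R$. Since $|\zeta'|\le C\sqrt\zeta/\eps$ and $|\zeta''|\le C/\eps^2$, the last two terms of the identity are bounded by
\[
\zeta\nu g_y^2+C\big(\eps^{-1}\theta_y^2+|\theta_y|\big)1_{B_\eps}.
\]

\textit{Step 3: Conclusion.} We integrate, use Lemma \ref{prod} and \eqref{band}, and send $\eps\to0$. This gives
\[
\Big[\int uZ\ud y\Big]_{x_0}^X\le MV(X-x_0)-\int_{x_0}^X\!\!\int_0^1\bu(x,t)\ud t\ud x+\iint_{\psi>R}u|q|\ud y\ud x .
\]
The last term vanishes as $R\to\infty$, by Lemma \ref{basic}. The left side converges by monotone convergence. Finally, by \eqref{crocco},
\[
\frac{\ud}{\ud x}\,\frac12\int_0^1\bp^2\ud t=\int_0^1\bp\,\bq'\ud t=\int_0^1\bu\ud t .\qedhere
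\]
\end{proof}

\section{Estimates at the Wall}

In this section $\mathcal R=(x_1,x_2)\times(0,d)$. A \emph{smaller rectangle} is a set $[x_1',x_2']\times(0,d']$ with $x_1<x_1'<x_2'<x_2$ and $d'<d$.

\begin{lemma}[Oscillation Estimate]\label{osc}
Let $h$ be a bounded smooth solution of $\mathcal Lh:=h_x-Ah_{\psi\psi}-Bh_\psi=f$ in $\mathcal R$. Assume that, for some $\beta\in(0,1)$,
\[
\Lambda^{-1}\sqrt\psi\le A\le\Lambda\sqrt\psi,\qquad \tfrac54A\le\psi B\le\Lambda A,\qquad |f|\le N\psi^{\beta-3/2}.
\]
Then $\|h\|_{C^\alpha}\le C(\sup|h|+N)$ on smaller rectangles, with $\alpha=\alpha(\Lambda,\beta)>0$.
\end{lemma}

\begin{proof}
The scaling $(x,\psi)\mapsto(r^{3/2}x,r\psi)$ preserves the hypotheses and replaces $N$ by $r^\beta N$. Away from the wall the Krylov--Safonov estimate applies. It therefore suffices to show that the oscillation decays on boxes adjacent to the wall.

Let $0\le h\le1$ on $(-1,0]\times(0,1)$, with $N$ small. Replacing $h$ by $1-h$ if necessary, assume $h(-\frac34,\frac12)\ge\frac12$. For some $c\in(0,1)$,
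\[
\mathcal L\psi^\beta\le-2c\psi^{\beta-3/2},\qquad \mathcal L\psi^{-1/4}\ge0 .
\]
Let $\psi_1^\beta=c/8$. By Harnack's inequality, $h\ge\mu>0$ on $[-\frac12,0]\times\{\psi_1\}$. If $N\le\mu c$, then
\[
\mu\big(\psi^\beta+c(x+\tfrac12)-\tfrac c8\big)-\eps\psi^{-1/4}
\]
is a subsolution on $[-\frac12,0]\times(0,\psi_1]$. It lies below $h$ at $x=-\frac12$, at $\psi=\psi_1$, and near $\psi=0$. Letting $\eps\to0$ gives $h\ge\mu c/8$ on $[-\frac14,0]\times(0,\psi_1]$.

Thus, in passing from a box of size $r$ to a proportionally smaller one, the oscillation is multiplied by at most $1-\mu c/8$, up to an error $CNr^\beta$. Iteration completes the proof.
\end{proof}

\begin{proposition}[Wall Regularity]\label{wall}
Let $u,\theta$ be continuous on $\overline{\mathcal R}$ and solve \eqref{vM} in $\mathcal R$. Assume $0\le\theta\le1$, $\theta(x,0)=1$ and $\Lambda^{-1}\psi\le w\le\Lambda\psi$. Set
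\[
z=\frac w\psi,\qquad m=\frac{1-\theta}{u}.
\]
On smaller rectangles with $d'$ small,
\[
\|[z,m]\|_{C^\alpha}+|z_x|+|m_x|\le C,\qquad |\psi z_\psi|+|\psi m_\psi|\le C\psi^\alpha .
\]
The constants $\alpha,d',C$ depend only on $\Lambda,d$ and the $x$-intervals. In particular, $u_y=\frac12(z+\psi z_\psi)$ and $q=mu_y+z\psi m_\psi$ are continuous up to the wall, where they equal $z/2$ and $mz/2$.
\end{proposition}

\begin{proof}
We shrink the rectangle finitely many times without comment. On a box with $\psi\sim r$ and length $r^{3/2}$, the rescaled functions $w/r$ and $\theta$ solve a uniformly parabolic system. By the H\"older and Schauder estimates, all their rescaled derivatives are bounded. So linear interior estimates apply on these boxes, uniformly in $r$.

\textit{Step 1: The velocity.} We have
\begin{equation}\label{z}
z_x=uz_{\psi\psi}+\frac{2u}{\psi}z_\psi+\frac{2\theta}{\psi}.
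\end{equation}
By Lemma \ref{osc} with $\beta=\frac12$, $z\in C^\alpha$, and we may take $\alpha\le\frac12$. Interior estimates for $z$ minus a constant give
\begin{equation}\label{dz}
|\psi z_\psi|+|\psi^2z_{\psi\psi}|\le C\psi^\alpha .
\end{equation}
Hence, for small $\psi$, we have $\frac5{12}\le\psi u_\psi/u\le1$, $u_\psi\ge1$ and $u\ge2\psi$.

\textit{Step 2: The temperature.} Fix $x_*$. For $x\le x_*$ and small $\psi$,
\[
\cM(u-\psi+x_*-x)=\theta/u+u_\psi-1\ge0 .
\]
A large multiple of $u-\psi+x_*-x$ dominates $1-\theta$ on the parabolic boundary, and hence everywhere. Taking $x=x_*$ shows that $m$ is bounded. From $\cM(mu)=0$,
\begin{equation}\label{m}
m_x=um_{\psi\psi}+3u_\psi m_\psi-\frac{m\theta}{z\psi}.
\end{equation}
Lemma \ref{osc} applies again. After decreasing $\alpha$, we get $m\in C^\alpha$ and \eqref{dz} for $m$.

\textit{Step 3: Regularity in $x$.} Let $\Delta$ denote a difference in $x$ with step $t$, and let $S=\sup(|\Delta z|+|\Delta m|)$. Since $u=\sqrt{\psi z}$ and $\theta=1-mu$, we have $|\Delta u|+|\Delta\theta|\le CS\sqrt\psi$. By \eqref{dz}, $\Delta z$ solves \eqref{z} with the last term replaced by a source $O(S\psi^{\alpha-3/2})$. The interior gradient estimate gives $|\psi\Delta z_\psi|\le CS$, and so $|\Delta u_\psi|\le CS\psi^{-1/2}$. Consequently $\Delta m$ solves \eqref{m} with the last term replaced by a source $O(S\psi^{\alpha-3/2})$. By Lemma \ref{osc},
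\[
\|[\Delta z,\Delta m]\|_{C^\gamma}\le CS
\]
for a fixed $\gamma>0$. If $[z,m]$ is $C^\sigma$ in $x$, its second differences are therefore $O(t^{\sigma+\gamma})$. It is then $C^{\sigma+\gamma}$ in $x$ if $\sigma+\gamma<1$, and Lipschitz in $x$ if $\sigma+\gamma>1$ \cite[Lemma 5.6]{CC}. Finitely many repetitions, with $\gamma$ slightly decreased if needed, give the bound on $z_x$ and $m_x$.
\end{proof}

\section{Global Existence}

\begin{proof}[Proof of Theorem \ref{thm.exist}]
Regard $w_0=u_0^2$ and $\theta_0$ as functions of $\psi$, extended by zero beyond $\Psi_0=\int u_0\ud y$. Then $w_0$ is bounded and Lipschitz, and $w_0\ge c\psi$ on some $[0,2d]$. Let $\chi$ be a smooth nonincreasing cutoff, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

\textit{Step 1: Approximation.} We solve \eqref{vM} on $(x_0,x_0+n)\times(0,n)$ with initial data $w_0+\frac1n$ and $\theta_0\chi(\psi/n)$. The Dirichlet data are constant in $x$ and equal to the end values of the initial data.

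Given a continuous $u\ge n^{-1/2}$, solve the linear problems $\cM\theta=0$ and $\cM\tilde u=\theta/u$. Then $0\le\theta\le1$ and $n^{-1/2}\le\tilde u\le C_n$, with $C_n$ independent of $u$. By the De Giorgi--Nash estimate, $u\mapsto\tilde u$ is a continuous compact self-map of $\{n^{-1/2}\le u\le C_n\}$. Schauder's theorem gives a solution $[u^n,\theta^n]$, which is smooth in the interior.

\textit{Step 2: Uniform bounds.} Fix $X$. The following hold for $x\le X$, uniformly in large $n$. We drop the index.
\begin{itemize}
\item[(i)] $w\le C$, $|w_\psi|\le C$ and $\int|\theta_\psi|\ud\psi\le V+1$. The first bound is the maximum principle. The others are proved as in Section \ref{sec.max}, using that $w_x=0$ at the two endpoints.
\item[(ii)] $w$ is uniformly H\"older in $x$. For this compare $\pm(w-w(x_1,\psi_1))$ with $C\big(r+r^{-1}(\psi-\psi_1)^2+r^{-1}(x-x_1)\big)$, for $0<r<1$.
\item[(iii)] If $w\ge c\sin(\pi(\psi-a)/\ell)$ on $[a,a+\ell]$ at $x_1$, the same holds later with the extra factor $e^{-C(x-x_1)/\ell^2}$. This is because $w_x\ge uw_{\psi\psi}$. In particular $w\ge c\psi$ on $[0,d]$.
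\item[(iv)] $1-\theta\le Cu$ for $\psi\le d$, and $\theta\le\eps+C_\eps u$ for $\psi\ge d$ and each $\eps>0$. These hold on the parabolic boundaries, and $\cM u\ge0$.
\item[(v)] $\theta\le Cu/\sqrt{x-x_0}$ for $\psi\ge d$, as in Lemma \ref{far}.
\end{itemize}
Where $u$ is small, (iv) controls $\theta$. Elsewhere the equation for $\theta$ is uniformly parabolic. So the $\theta^n$ are uniformly equicontinuous on $\psi\le n-1$. A subsequence of $[u^n,\theta^n]$ converges locally uniformly, and smoothly where the limit $u$ is positive and $x>x_0$. The limit $[u,\theta]$ is uniformly continuous for $x\le X$. It solves \eqref{vM} where $u>0$, and $\theta=0$ wherever $u=0$ and $\psi>0$. Proposition \ref{wall} applies to it.

\textit{Step 3: Heat balance and behavior for large $\psi$.} By (i), the flux $u^n\theta^n_\psi$ is $O(\eps)$ in $L^1$ on $\{u^n\le\eps\}$. So it converges in $L^1_{loc}$, and $\cM\theta=0$ holds in distributions on the whole quadrant. Testing with $\chi(\psi/R)$ gives
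\[
\Big[\int\theta\,\chi(\psi/R)\ud\psi\Big]_{x_0}^x=\int_{x_0}^xq(x',0)\ud x'+O(R^{-1}).
\]
This proves \eqref{heat}. It also shows that $\int_R^\infty\theta\ud\psi\to0$ uniformly in $x\le X$. By uniform continuity, $\theta\to0$ uniformly as $\psi\to\infty$.

Choose $R$ so that $\theta\le\eps$ and $|w_0-u_E^2|\le\eps$ for $\psi\ge R$. On $[R,R']$, the maximum principle gives
\[
|w-u_E^2|\le\eps\big(1+2(x-x_0)\big)+Ce^{C(x-x_0)}\big(e^{R-\psi}+e^{\psi-R'}\big).
\]
Indeed, a violation of the upper bound occurs where $w>0$. The lower bound matters only if $u_E>0$, and then $w>0$ for all $\psi>0$ by (iii). Letting $R'\to\infty$, we see that $u\to u_E$ uniformly as $\psi\to\infty$.

Suppose $u(x_1,\psi_1)=0$ with $\psi_1>0$. By (iii), $u(x,\psi_1)=0$ for all $x\le x_1$, so $\psi_1\ge\Psi_0$. The maximum principle on $[x_0,x_1]\times[\psi_1,\infty)$ shows first that $\theta=0$ there, and then that $w=0$. Hence $\{u>0\}=\{0<\psi<\Psi(x)\}$ for some function $\Psi$.

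\textit{Step 4: Proof of \eqref{Y}.} Only the case $x_1>x_0$, $\Psi(x_1)<\infty$ needs proof. Take a cutoff $0\le\zeta\le1$, compactly supported in $\{x>x_0,\ \psi>d\}$ and equal to $1$ near $(x_1,\Psi(x_1))$. For the approximate solutions write
\[
p=u_\psi,\qquad A=up_\psi,\qquad f=\theta/u,\qquad\text{so that}\qquad u_x=A+p^2+f .
\]
By (v), $0\le f\le C$ on the support of $\zeta$. Let $k\ge4$ be even and let $\rho=\zeta^{k+2}$. Constants below do not depend on $k$ or $n$. We integrate by parts, using $p_x=\p_\psi u_x$ and
\begin{equation}\label{hardy}
\p_\psi(up^{k+1})=p^{k+2}+(k+1)p^kA .
\end{equation}
The result is
\begin{align*}
\frac{\ud}{\ud x}\int\rho up^k={}&-k(k-1)\int\rho p^{k-2}(A^2+fA)-(k-1)\int\rho fp^k\\
&-\int\rho_\psi up^{k-1}(p^2+kA+kf)+\int\rho_xup^k ,
\end{align*}
all integrals being in $\psi$. Define
\[
I_1^2=k^2\int\rho p^{k-2}A^2,\qquad I_2^2=\int\rho p^{k+2},\qquad I_3^2=k^2\int_{\operatorname{supp}\zeta}(1+\zeta|p|)^k .
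\]
By Cauchy--Schwarz, the right side above is at most $-\frac12I_1^2+CI_3(I_1+I_2+I_3)$. Multiplying \eqref{hardy} by $\rho$ and integrating gives $I_2\le2I_1+CI_3$. Therefore
\[
\frac{\ud}{\ud x}\int\rho up^k\le-cI_2^2+CI_3^2\le(Ck)^{k}.
\]
For the last step, note that the combined integrand is negative once $\zeta|p|\ge Ck$.

We integrate in $x$ and let $n\to\infty$. In the variable $y=\int_0^\psi\ud\psi'/u$, we obtain at $x=x_1$, near the free boundary,
\[
\int u^2\,|\p_y\log u|^k\ud y\le(Ck)^k .
\]
For each large $k=2^j$, choose a $y$-interval on which $\log u$ passes from $-k$ to $-2k$ and stays strictly between these values. These intervals have disjoint interiors. By H\"older's inequality, their lengths $\ell_k$ satisfy $k\le Ce^4k\,\ell_k^{1-1/k}$. So $\ell_k\ge c>0$, and \eqref{Y} follows.

\textit{Step 5: Physical variables.} By \eqref{Y}, the map $(x,\psi)\mapsto(x,y)$ is a homeomorphism of $\{0\le\psi<\Psi(x)\}$ onto the closed quadrant. Proposition \ref{wall} gives $|w_x|\le C\psi$ near the wall, locally in $x>x_0$. Hence $y_x=-\int_0^\psi w_x/(2u^3)\ud\psi'$ is continuous. With $v=uy_x$ we obtain a classical solution of \eqref{sys}, with $v,u_y,\theta_y$ continuous up to the wall and $v(x,0)=0$. Each set $\{|u-u_E|+\theta\ge\eps,\ x\le X\}$ is a compact subset of $\{0\le\psi<\Psi(x)\}$. So the limits at $y=\infty$ are locally uniform.
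\end{proof}

\section{The Profile and Positivity of $\Omega$}\label{sec.profile}

This section is independent of the preceding ones. We include a construction of the profile because we need the bounds that come with it.

\begin{lemma}\label{Omega}
The problem \eqref{ODE} has a solution with $U>0$, $U'(0)>0$ and $F(\infty)<\infty$. It satisfies \eqref{prof} and $\Omega\ge0$.
\end{lemma}

\begin{proof}
Let $U_-=c\,(\eta(1-\eta))_+$ with $c$ small. For a continuous function $U$ with $U_-\le U\le\sqrt2$, define $F$ and $T$ by \eqref{ODE}. Thus $T$ is a multiple of $\int_\eta^\infty\exp(-\int_0^sF)\ud s$. Since $0\le F\le2\eta$, we have $T\ge t_0$ on $[0,1]$, for an absolute constant $t_0>0$. Since $F\ge c/8$ for $\eta\ge1$, we have $T\le Ce^{-c\eta/8}$. Consider
\[
\tilde U''+F\tilde U'-\tfrac12\tilde U^2+T=0,\qquad \tilde U(0)=\tilde U(\infty)=0 .
\]
The function $\sqrt{2T}$ is a supersolution, and $U_-$ is a subsolution if $4c+c^2\le t_0$. So there is a solution with $U_-\le\tilde U\le\sqrt{2T}$. By the maximum principle, it is the only nonnegative solution, and it is positive for $\eta>0$. The map $U\mapsto\tilde U$ is continuous and compact in the uniform norm. Schauder's theorem gives a solution of \eqref{ODE} with $U_-\le U\le\sqrt{2T}$. In particular $F(\infty)<\infty$.

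Now $Q'=-FQ$ and $F$ is increasing. Hence
\[
F(\eta)T(\eta)\le Q(\eta)=\int_\eta^\infty FQ\le F(\infty)T(\eta).
\]
This gives
\[
\Omega=x^{-1/2}F\Big(\frac QT-F\Big)\ge0,\qquad \Big(\frac QT\Big)'=\frac QT\Big(\frac QT-F\Big)\ge0 .
\]
The second inequality implies $Q\ge Q(0)T$. Finally, $(U'/Q)'=(\frac12U^2-T)/Q$ is bounded, which gives the last bound in \eqref{prof}.
\end{proof}

\section{Coercivity and Downstream Convergence}

\begin{lemma}[Coercivity]\label{coer}
We have $\|\theta-\theta_P\|_{L^1_\psi}^2\le4J$ and $\|\delta\|_{L^2_\psi}^2\le Cx^{1/4}J$.
\end{lemma}

\begin{proof}
For $t\in(0,1)$, let $S_t$ be the symmetric difference of $\{\psi:\theta>t\}$ and $\{\psi:\theta_P>t\}=[0,\bp(x,t))$. By Fubini's theorem,
\begin{align*}
J-\int\Gamma\ud\psi&=\int_0^1\!\!\int_{S_t}|\psi-\bp(x,t)|\ud\psi\ud t\\
&\ge\frac14\int_0^1|S_t|^2\ud t\ge\frac14\|\theta-\theta_P\|_{L^1_\psi}^2 .
\end{align*}
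Both claims follow, since $\nu\le Cx^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
\textit{Step 1: Rates.} By Proposition \ref{entropy}, $J\le C(1+Mx)$. Lemma \ref{coer} gives the bound on $\theta$ in \eqref{main.3}. Since
\[
\int\theta_P\ud\psi=\bar N(x,1)=\tfrac43Q(0)x^{3/4},
\]
it also gives \eqref{main.4}, by \eqref{heat}. By \eqref{prof}, $|\p_\theta\bu^2|\le Cx(1+\eta)\sqrt T\le Cx$. As $u_P=\bu(x,\theta_P)$ and $u\le C\sqrt x$,
\[
|u^2-u_P^2|\le C\sqrt x\,(M+|\delta|)+Cx|\theta-\theta_P| .
\]
The integral of this over a $\psi$-interval of length $x^{3/4}$ is at most $C(Mx^{5/4}+x\sqrt J)$. This completes \eqref{main.3}.

\textit{Step 2: Rescaling.} For large $\lambda$ and $\frac12\le x\le2$, put
\[
u^\lambda(x,\psi)=\lambda^{-1/2}u(\lambda x,\lambda^{3/4}\psi),\qquad \theta^\lambda(x,\psi)=\theta(\lambda x,\lambda^{3/4}\psi).
\]
These solve \eqref{vM}, and the scaling leaves $[u_P,\theta_P]$ unchanged. By Lemma \ref{lip}, the functions $w^\lambda=(u^\lambda)^2$ are uniformly Lipschitz in $\psi$, and $w_P=u_P^2$ is Lipschitz as well. So \eqref{main.3} implies $w^\lambda\to w_P$ uniformly on $[\frac12,2]\times[0,\infty)$. By \eqref{main.3} and interior H\"older estimates, $\theta^\lambda(1,\cdot)\to\theta_P(1,\cdot)$ locally uniformly on $(0,\Psi_P)$, where $\Psi_P=\frac43F(\infty)$.

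\textit{Step 3: A lower bound at the wall.} Fix $d\le\frac1{16}$ so small that $w_P(x,d)\ge4d^2$ on $[\frac12,2]$. Then $w^\lambda(x,d)>3d^2$ for large $\lambda$. For $x_*\in[\frac34,2]$ and small $\eps>0$, consider on $[x_*-4d,x_*]\times[\eps,d]$ the function
\[
w_-=(\psi-\eps+t)_+^2-t_+^2,\qquad t=d+\tfrac12(x-x_*).
\]
It vanishes at $x=x_*-4d$ and at $\psi=\eps$, and it is at most $3d^2$. Where it is positive,
\[
\p_xw_-\le\sqrt{w_-}<\sqrt{w_-}\,\p_{\psi\psi}w_- .
\]
Since $w^\lambda>0$ on this rectangle, there can be no first point of contact between $w_-$ and $w^\lambda$. Letting $\eps\to0$ gives $w^\lambda(x_*,\psi)\ge2d\psi$ for $\psi\le d$.

\textit{Step 4: Conclusion.} Proposition \ref{wall} now applies uniformly in $\lambda$. At $x=1$, the functions $w^\lambda/\psi$ and $(1-\theta^\lambda)/u^\lambda$ are equicontinuous up to $\psi=0$, and they converge for small $\psi>0$. So they converge uniformly up to $\psi=0$, which is \eqref{main.2}.

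By Lemma \ref{far}, $\theta^\lambda(1,\psi)\le Cu^\lambda(1,\psi)$ for $\psi\ge d$. This controls $\theta^\lambda$ near and beyond $\Psi_P$. Thus $[u^\lambda,\theta^\lambda]\to[u_P,\theta_P]$ at $x=1$, uniformly in $\psi\ge0$.

By Step 3 and dominated convergence, $\int_0^\psi\ud\psi'/u^\lambda\to\int_0^\psi\ud\psi'/u_P$ locally uniformly on $[0,\Psi_P)$. The inverse functions are increasing and converge locally uniformly in $y\ge0$. Since $u_P$ and $\theta_P$ tend to zero as $\psi\uparrow\Psi_P$, we obtain \eqref{main.1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Lemma \ref{basic}, Proposition \ref{entropy} and Lemma \ref{coer} do not use the assumptions on $u_0'$ in \eqref{data}. Letting $x_0\downarrow0$ in Lemma \ref{basic} gives $u^2\le2x\theta$. So $M=0$ for every $x_0$. By \eqref{ustar}, $\Gamma\le Cx^{3/4}\theta$. Therefore
\[
J(x)\le J(x_0)\le\int\psi\theta\ud\psi+Cx_0^{3/4}\int\theta\ud\psi+Cx_0^{3/2},
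\]
with the integrals taken at $x_0$. As $(\int\theta\ud\psi)^2\le2\int\psi\theta\ud\psi$, the right side tends to zero with $x_0$. So $J\equiv0$, and Lemma \ref{coer} gives $\theta=\theta_P$ and $u=u_P$.

For any solution of \eqref{ODE} with $U>0$, the function $T$ is decreasing and decays exponentially, and $Q(0)=\frac34\int UT$. The associated self-similar flow therefore satisfies \eqref{heat} and the other hypotheses of the corollary.
\end{proof}

\end{document}
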